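\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,titlesec}
\titleformat{\section}{\centering\large\scshape}{\thesection.}{1em}{}
\titleformat{\subsection}{\bfseries}{\thesubsection}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\Ex{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\cC{\mathcal C}
\newcommand\cQ{\mathcal Q}
\newcommand\cG{\mathcal G}
\newcommand\sT{\mathsf T}
\newcommand\D{\mathrm d}
\newcommand\HS{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of the Space-Time Fisher--Hartwig Asymptotics\\ for Non-intersecting Brownian Motions}
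\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Keles' Fisher--Hartwig asymptotics for the stationary Hermitian Ornstein--Uhlenbeck process. The statement is the full one: root and jump singularities at mesoscopically separated points of space-time, mesoscopic test functions, explicit constants and a polynomial error.

The proof uses no stochastic calculus. The multi-time loop equation follows from Gaussian integration by parts and one Schur complement. Its singular error term is cancelled by translating the singularities slightly. One determinant estimate then decouples the singularities and identifies each of them with a singularity of a Haar unitary matrix.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

The logarithm of the characteristic polynomial of a large random matrix is close to a log-correlated Gaussian field. Fisher--Hartwig asymptotics describe its exponential moments at several points. Each point contributes a power of the dimension and a non-Gaussian constant, while distinct points interact through the Gaussian covariance. For one matrix from the Gaussian Unitary Ensemble (GUE), such formulas were proved by Riemann--Hilbert analysis in \cite{Kra,IK,BWW,Cha}. They are the main input in the proofs of convergence to Gaussian multiplicative chaos in \cite{Webb,BWW}.

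Bourgade and Falconet \cite{BF} obtained the first formula with singularities at different times, for unitary Brownian motion. Their method is a surgery. They cut off the long-range part of each singularity, decouple the local pieces, and evaluate each piece with the Selberg integral. Keles \cite{Kel} carried out this program for the Hermitian Ornstein--Uhlenbeck (OU) process, whose eigenvalues are non-intersecting Brownian motions up to a change of time and scale. Probabilistic proofs of Fisher--Hartwig formulas have since been given for normal matrices \cite{BDHK}, for matrices with i.i.d.\ entries \cite{CL} and for circular $\beta$-ensembles \cite{CMNN}. To our knowledge, \cite{Kel} contains the only proof for the Hermitian dynamics.

This article gives a much shorter proof of the main result of that paper, \cite[Theorem 1.4]{Kel}. We keep the plan of the surgery and replace the arguments that implement it. No result of \cite{Kel} or \cite{BF} is used. The only Fisher--Hartwig input is the exact formula for one singularity of the Circular Unitary Ensemble (CUE).

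\subsection{Main result}

The stationary Hermitian OU process $(H_t)_{t\in\R}$ is the centered Gaussian process of $N\times N$ Hermitian matrices with
\[
\Ex\big[(H_t)_{ab}(H_s)_{cd}\big]=N^{-1}e^{-|t-s|/2}\,\delta_{ad}\delta_{bc}.
\]
Let $\rho(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$ and $S_t(f)=\Tr f(H_t)-N\int f\rho$. The limiting covariance of these linear statistics is
\[
\cC_t(f,g)=\frac14\sum_{k\ge1}k\,e^{-k|t|/2}\hat f_k\hat g_k,
\qquad
\hat f_k=\frac2\pi\int_0^\pi f(2\cos\theta)\cos k\theta\,\D\theta .
\]
A singularity with parameters $(\gamma_j,\beta_j,E_j)$ is the function
\[
u_j(x)=\gamma_j\log|x-E_j|+\beta_j\Big(\frac{x-E_j}{2}+\frac\pi2\mathbf 1_{x<E_j}-\frac\pi2\mathbf 1_{x\ge E_j}\Big).
\]
Fix $C\ge1$ and $\Upsilon\in(0,1)$. A \emph{bump of width $\ell$} is a real $C^2$ function $g$, supported in $[A-C\ell,A+C\ell]$ for some $|A|\le2-\Upsilon$, with $\|g^{(k)}\|_\infty\le C\ell^{-k}$ for $k=0,1,2$. Bumps of width of order one may overlap the spectral edges. With $G$ the Barnes function, put
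\begin{multline*}
\mathcal W_N(\gamma,\beta,E)=\frac{\gamma^2+\beta^2}{4}\log N+\log\frac{|G(1+\frac{\gamma+i\beta}2)|^2}{G(1+\gamma)}+\frac{\gamma^2}{8}\log(4-E^2)\\
+\frac{\beta\gamma}{4}\Big(\pi-E-2\arccos\frac E2\Big)+\frac{\beta^2}{8}\Big(1-2\sqrt{4-E^2}+3\log(4-E^2)\Big).
\end{multline*}

\begin{theorem}\label{thm:main}
Fix integers $I,J\ge0$ and $a\in(0,\frac1{2C+4}]$, and let $M=N^a$. Let $\gamma_j\in[0,C]$, $|\beta_j|\le C$, $|E_j|\le2-\Upsilon$ and $t_j\in\R$ for $j\le J$, with
\[
|(t_j,E_j)-(t_l,E_l)|\ge M^{2C+3}/N\qquad(j\ne l).
\]
For $i\le I$, let $s_i\in\R$ and let $f_i$ be a sum of at most $C\log N$ bumps with widths in $[M/N,1]$. Then, uniformly in all these data,
\[
\log\Ex\exp\Big(\sum_jS_{t_j}(u_j)+\sum_iS_{s_i}(f_i)\Big)=\sum_j\mathcal W_N(\gamma_j,\beta_j,E_j)+\frac12\,\cC^\circ+O(M^{-1/12}),
\]
where
\[
\cC^\circ=\sum_{i,i'}\cC_{s_i-s_{i'}}(f_i,f_{i'})+2\sum_{i,j}\cC_{s_i-t_j}(f_i,u_j)+\sum_{j\ne l}\cC_{t_j-t_l}(u_j,u_l).
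\]
\end{theorem}

When $t_j=t_l$, the series $\cC_0(u_j,u_l)$ converges conditionally because $E_j\ne E_l$, and it equals $\lim_{t\to0}\cC_t(u_j,u_l)$. The case $I=0$, $J=1$ identifies $\mathcal W_N$ as the asymptotic value of the centered one-point function.

\begin{remark}
In \cite[Theorem 1.4]{Kel} one fixes $\kappa<1/(10C)$, where $C$ is a large constant (the proof there assumes $C>1$). The separation is $N^{-1+C\kappa}$, the times lie in $[0,C]$, the bumps are $C^4$ with widths at least $N^{-1+\kappa/150}$, and the error is $O(N^{-\kappa/10^5})$. Take $a=\kappa/150$ above. Then $a\le\frac1{2C+4}$ and $M^{2C+3}\le N^{C\kappa}$, so Theorem \ref{thm:main} gives that statement with error $O(N^{-\kappa/1800})$. Its consequences for multiplicative chaos and for extreme values are derived in \cite[Section 6.3]{Kel}, and we do not repeat those derivations.
\end{remark}

\subsection{Organization and techniques}

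Write each singularity as a local part, supported on a scale slightly above $1/N$, plus a regular part. The proof is the chain of reductions
\[
\text{OU, full}\ \xrightarrow{\ \text{Prop.\ \ref{prop:cut}}\ }\ \text{OU, local}\ \xrightarrow{\ \text{Prop.\ \ref{prop:dec}}\ }\ \prod_j\text{CUE, local}\ \xrightarrow{\ \text{Prop.\ \ref{prop:cut}}\ }\ \prod_j\text{CUE, full}.
\]
The cutting and gluing, and the smoothing of singularities below the scale $1/N$, are ideas of \cite{BF}. The passage to the CUE is from \cite{Kel}. Computing Laplace transforms by loop equations under a biased measure goes back to Johansson \cite{Joh98}. The savings come from the following changes.

\begin{enumerate}
\item[(i)] \emph{A static loop equation} (Sections \ref{sec:res} and \ref{sec:loop}). Only finitely many times occur, so we integrate by parts in a finite-dimensional Gaussian space. We then need the diagonal entries of the resolvent of $H_s$ in an eigenbasis of $H_t$. The Schur complement formula gives them, as in the local laws of \cite{ESY,LS}, and there is no self-consistent equation to solve because $H_s$ is itself a GUE matrix. This replaces the resolvent dynamics and the Girsanov and martingale arguments of \cite[Sections 4 and 5]{Kel}.

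\item[(ii)] \emph{Moving singularities} (Proposition \ref{prop:cut}). For each singularity, the loop equation has one error term that rigidity does not control. In \cite{BF,Kel} it is removed by adding compensator functions, which must then be carried through every later step. We observe that this term is a derivative with respect to the position of the singularity. A small translation during the interpolation cancels it.

\item[(iii)] \emph{One determinant comparison} (Section \ref{sec:kernel}). Summation by parts gives the decay of the extended Hermite kernel, with no analysis of oscillating sums. Decoupling and the comparison with the CUE become a single perturbation estimate.

\item[(iv)] \emph{Elementary smoothing and constants} (Section \ref{sec:proof}). A pointwise inequality justifies the smoothing. Localizing in the angle $\arccos(x/2)$, and adapting the size of the CUE to the local density, reduces the constant to one Fourier series.
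\end{enumerate}

Section \ref{sec:rig} proves the only rigidity estimate we need, for both ensembles at once. All external inputs are standard facts about the unperturbed ensembles, and each is stated where it is used.

\subsection{Notation}

The four small parameters are
\[
\epsilon=\frac MN,\qquad d=\frac{M^{2C+3}}N,\qquad\delta=M^{-1/11},\qquad\Delta=\frac\delta N .
\]
Thus $\Delta\ll1/N\ll\epsilon\ll d\le1/M$. Constants in $O(\cdot)$ and $\lesssim$ depend only on $C,\Upsilon,I,J,a$, and $N$ is large. We write $X\prec Y$, or $X=O_\prec(Y)$, if for each $\varepsilon>0$ there is $c>0$ such that $\Prob(|X|>N^\varepsilon Y)\le e^{-N^c}$ for large $N$, uniformly in all parameters. For deterministic $X$ this means $|X|\le N^{o(1)}Y$. It suffices to prove the theorem with error $O_\prec(\delta)$.

Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$, and put $\chi_r=\chi(\cdot/r)$. The biased expectation is $\Ex_F[\,\cdot\,]=\Ex[\,\cdot\,e^F]/\Ex e^F$. We set $\cC(S_t(f),S_s(g))=\cC_{t-s}(f,g)$ and extend this notation bilinearly to sums.

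We write $\Ex^n$ for expectation in the CUE of size $n$, always with $n\asymp N$. Its eigenangles $\theta_k\in\T=[-\pi,\pi)$ are determinantal with the projection kernel
\[
K^\T_n(\theta,\theta')=\frac{\sin(n(\theta-\theta')/2)}{2\pi\sin((\theta-\theta')/2)}.
\]
For a function $\Psi$ on $\T$ with Fourier coefficients $\Psi[k]$, put $S(\Psi)=\sum_k\Psi(\theta_k)-n\Psi[0]$. The circular covariance is $\cC^\T(\Psi,\Psi')=\sum_{k\in\Z}|k|\Psi[k]\Psi'[-k]$.

Finally, write $E_j=2\cos\alpha_j$ with $\alpha_j\in(0,\pi)$, and define
\[
n_j=\lfloor N(4-E_j^2)\rfloor,\qquad(\sT_j\Psi)(2\cos\theta)=\Psi(\alpha_j-\theta)+\Psi(\alpha_j+\theta)\quad(0\le\theta\le\pi).
\]
If $\Psi$ is supported in $[-2\epsilon,2\epsilon]$, the second term vanishes, and we extend $\sT_j\Psi$ by zero to $\R$.

\section{Kernel estimates and decoupling}\label{sec:kernel}

Let $\psi_k$ be the orthonormal Hermite functions, so that $\psi_k(x)e^{Nx^2/4}$ is a polynomial of degree $k$ and
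\[
x\psi_k=\sqrt{(k+1)/N}\,\psi_{k+1}+\sqrt{k/N}\,\psi_{k-1}.
\]
The eigenvalues $\lambda_k(t)$ of $H_t$ are determinantal in space-time \cite{TW,Joh05}. For distinct times $t_j$ and bounded, compactly supported $b_j$,
\begin{equation}\label{eq:EM}
\Ex\prod_j\prod_k\big(1+b_j(\lambda_k(t_j))\big)=\det\Big(1+\big[b_j(x)K_{t_j,t_l}(x,y)\big]_{j,l}\Big),
\end{equation}
where
\[
K_{t,s}(x,y)=\sum_{k\ge0}c_k\psi_k(x)\psi_k(y),\qquad
c_k=e^{-|t-s||k-N+\frac12|/2}\cdot\begin{cases}\mathbf 1_{k<N},&t\le s,\\-\mathbf 1_{k\ge N},&t>s.\end{cases}
\]
Formula \eqref{eq:EM} remains true for coinciding times if the corresponding $b_j$ have disjoint supports.

We use two classical estimates, both uniform for $|x|,|y|\le2-\Upsilon/2$. The GUE kernel $K_N=K_{t,t}$ satisfies \cite[Theorem 1.3]{KSSV}
\begin{equation}\label{eq:sine}
K_N(x,y)=\frac{\sin\big(\pi N\int_y^x\rho\big)}{\pi(x-y)}+O(1).
\end{equation}
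By the Plancherel--Rotach formula \cite[Theorem 8.22.9]{Sze}, there is $c=c(\Upsilon)>0$ such that
\begin{equation}\label{eq:PR}
\psi_k(x)^2\lesssim\sqrt{N/k}\qquad\text{for }k\ge(1-c)N.
\end{equation}

\begin{lemma}\label{lem:decay}
For $|x|,|y|\le2-\Upsilon/2$ we have $|K_{t,s}(x,y)|\lesssim(|t-s|+|x-y|)^{-1}$.
\end{lemma}

\begin{proof}
Let $\tau=|t-s|$. The recurrence relation gives
\[
(x-y)K_{t,s}(x,y)=\sum_k\sqrt{\tfrac{k+1}N}\,(c_k-c_{k+1})\big(\psi_{k+1}(x)\psi_k(y)-\psi_k(x)\psi_{k+1}(y)\big).
\]
Split this series, and the series defining $K_{t,s}$, at $k=(1-c)N$. For the large indices, use \eqref{eq:PR} with $\sum|c_k|\lesssim1/\tau$ and $\sum|c_k-c_{k+1}|\le2$. For the small indices, $|c_k|\lesssim1/(N\tau)$ and $|c_k-c_{k+1}|\lesssim1/N$. There we use Cauchy--Schwarz and $\sum_{k<N}\psi_k(x)^2\lesssim N$, which follows from \eqref{eq:sine}. We obtain both $|K_{t,s}|\lesssim1/\tau$ and $|x-y||K_{t,s}|\lesssim1$.
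\end{proof}

\begin{prop}\label{prop:dec}
Let $(t_j,E_j)$ be as in Theorem \ref{thm:main}, and let $|y_j|\le\epsilon$. Let $\Psi_j$ be smooth functions supported in $\mathcal I=[-2\epsilon,2\epsilon]$ with $M^{-2C}\lesssim e^{\Psi_j}\lesssim1$. Then
\[
\log\Ex\exp\sum_jS_{t_j}\big((\sT_j\Psi_j)(\cdot+y_j)\big)=\sum_j\log\Ex^{n_j}e^{S(\Psi_j)}+O(1/M).
\]
\end{prop}

\begin{proof}
Use the coordinate $x_j(\theta)=2\cos(\alpha_j-\theta)-y_j$, $\theta\in\mathcal I$, in which the $j$th test function is $\Psi_j(\theta)$. We have
\begin{equation}\label{eq:density}
N\rho(x_j(\theta))\,x_j'(\theta)=\frac{n_j}{2\pi}+O(M).
\end{equation}
So the centerings on the two sides differ by $O(M\epsilon\log N)=O(1/M)$, and we may drop them.

Put $b_j=e^{\Psi_j}-1$. By \eqref{eq:EM} and its CUE analogue, we must compare $\det(1+A^1)$ with $\det(1+A^0)$ on $L^2(\mathcal I)^J$, where
\[
A^1_{jl}(\theta,\theta')=b_j(\theta)K_{t_j,t_l}\big(x_j(\theta),x_l(\theta')\big)x_l'(\theta'),
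\qquad
A^0_{jl}(\theta,\theta')=\mathbf 1_{j=l}\,b_j(\theta)K^\T_{n_j}(\theta,\theta').
\]
These kernels are smooth, hence of trace class. Let $D=A^1-A^0$. Its off-diagonal blocks are pointwise $O(1/d)$, by Lemma \ref{lem:decay} and the separation condition. By \eqref{eq:sine} and \eqref{eq:density},
\[
K_N\big(x_j(\theta),x_j(\theta')\big)x_j'(\theta')=\frac{\sin\big((n_j/2+O(M))(\theta-\theta')\big)}{\pi(\theta-\theta')}\,(1+O(\epsilon))+O(1)=K_{n_j}^\T(\theta,\theta')+O(M).
\]
Since $M\le1/d$, the diagonal blocks of $D$ are also $O(1/d)$. Therefore
\[
\|D\|_\HS+|\Tr D|\lesssim\epsilon/d=M^{-2C-2},\qquad\|A^0\|_\HS\lesssim N\epsilon=M.
\]

Let $P$ be the projection on $L^2(\T)$ with kernel $K^\T_{n_j}$. Then
\[
(1+b_jP)^{-1}=1-b_jP\,(Pe^{\Psi_j}P)^{-1}P,
\]
where the inner inverse is taken on the range of $P$. Both operators $1+b_jP$ and $(1+b_jP)^{-1}$ preserve $L^2(\mathcal I)$, so $\|(1+A^0)^{-1}\|\lesssim M^{2C}$. By a Neumann series the same bound holds for $A^\xi=A^0+\xi D$, $0\le\xi\le1$. Consequently
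\[
\frac{\D}{\D\xi}\log\det(1+A^\xi)=\Tr D-\Tr\big[(1+A^\xi)^{-1}A^\xi D\big]=O\big(M^{2C}\cdot M\cdot M^{-2C-2}\big)=O(1/M).\qedhere
\]
\end{proof}

\section{Rigidity under biased measures}\label{sec:rig}

For a GUE matrix let $h(x)=\#\{k:\lambda_k\le x\}-N\int_{-\infty}^x\rho$. For the CUE let $h(\theta)=\#\{k:\theta_k\le\theta\}-n\frac{\theta+\pi}{2\pi}$. In both cases put $\omega=\sup|h|$. Integration by parts gives
\begin{equation}\label{eq:ibp}
|S(f)|\le\omega\,\|f'\|_1,
\end{equation}
where $S$ is the centered linear statistic of the matrix in question.

The next proof uses the low-rank approximation argument of Beckermann and Townsend \cite{BT}, which was applied to the sine kernel in \cite{KRD}, with a rational function of Newman's type \cite{New}.

\begin{lemma}\label{lem:rig}
In both ensembles, $\log\Ex e^{L\omega}\lesssim L^3$ for all $L\ge\log N$. In particular $\omega\prec1$.
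\end{lemma}

\begin{proof}
By monotonicity, $\omega\le1+\max|h(x_*)|$, where $x_*$ runs over the $O(N)$ quantiles of the limiting density, endpoints included. We have $\Ex h=0$ for the CUE, and $\sup_x|\Ex h(x)|=O(1)$ for the GUE \cite{GT}. So it suffices to prove $\log\Ex e^{\pm L(Y-\Ex Y)}\lesssim L^3$, where $Y$ counts the points in $A=\{x\le x_*\}$.

Let $K$ be the correlation kernel. The variable $Y$ is distributed as a sum of independent Bernoulli variables whose means $p_k$ are the eigenvalues of $\mathbf 1_AK\mathbf 1_A$ \cite[Theorem 7]{HKPV}. Since $K$ is a projection, their variances $p_k(1-p_k)$ are the squared singular values of $B=\mathbf 1_AK\mathbf 1_{A^c}$. We show that $B$ is close to an operator of rank $O(L^2)$.

Put $\varphi(x)=x-x_*$ for the GUE and $\varphi(\theta)=\sin\frac{\theta-x_*}2/\cos\frac\theta2$ for the CUE. Then $\varphi\le0$ on $A$ and $\varphi>0$ on $A^c$. The kernel $(\varphi(x)-\varphi(y))K(x,y)$ has rank at most two, by the Christoffel--Darboux formula and by inspection respectively. Moreover, for $b=\lceil10L\rceil$,
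\[
\int_{|\varphi(x)|\notin[2^{-b},2^b]}K(x,x)\,\D x\lesssim N^22^{-b}.
\]
This is immediate for the CUE. For the GUE it follows from $\int x^2K(x,x)\,\D x=N$ and the bound $|\psi_k|\le N^{1/4}$ \cite{Ind}. Define
\[
r(z)=\prod_{|i|\le b}\Big(\frac{z+2^i}{z-2^i}\Big)^b,\qquad B'(x,y)=B(x,y)\,\frac{r(\varphi(x))}{r(\varphi(y))}.
\]
We have $|r|\le1$ on $(-\infty,0]$, $|r|\le3^{-b}$ on $[-2^b,-2^{-b}]$, and $|1/r|\le1$ on $[0,\infty)$. Since $\int K(x,y)^2\D y=K(x,x)$, for large $N$ we get
\[
\|B'\|_\HS^2\le O(N9^{-b}+N^22^{-b})\le e^{-2L}.
\]
The function $(1-r(z)/r(z'))/(z-z')$ is a sum of $\deg r$ products of a function of $z$ and a function of $z'$. Hence $B-B'$ has rank at most $2\deg r=O(L^2)$.

It follows that all but $O(L^2)$ of the Bernoulli variables have total variance at most $e^{-2L}$. A centered variable $\zeta$ with $|\zeta|\le1$ satisfies $\log\Ex e^{\pm L\zeta}\le\min(L,e^L\operatorname{Var}\zeta)$. Summing these bounds finishes the proof.
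\end{proof}

\begin{cor}\label{cor:bias}
Let $F$ be a sum of boundedly many centered linear statistics whose test functions satisfy $\|f'\|_1\prec1$. Then $\|e^F/\Ex e^F\|_{L^2}\le\exp(N^{o(1)})$. Consequently, if $Y$ is deterministic, $X\prec Y$ and $|X|\le N^{O(1)}Y$, then $\Ex_F|X|\prec Y$.
\end{cor}

\begin{proof}
By \eqref{eq:ibp}, H\"older's inequality and Lemma \ref{lem:rig}, $\Ex e^{2|F|}\le\exp(N^{o(1)})$. This bounds $\Ex e^{2F}$ from above and $\Ex e^F\ge1/\Ex e^{-F}$ from below. By Cauchy--Schwarz, an event of probability at most $e^{-N^c}$ has biased probability at most $e^{-N^c/3}$.
\end{proof}

\section{A two-time resolvent estimate}\label{sec:res}

Let $m=m(z)=\int\frac{\rho(x)}{x-z}\D x$, so that $m^2+zm+1=0$ and $|m|<1$ for $\Im z>0$. Let $\eta=\Im z$ and $\cG=(H_s-z)^{-1}$. By \eqref{eq:ibp} and Lemma \ref{lem:rig},
\begin{equation}\label{eq:locallaw}
\Tr\cG-Nm\prec1/\eta .
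\end{equation}

\begin{lemma}\label{lem:schur}
Let $N\eta\ge1$ and $q=e^{-|t-s|/2}$. Let $(e_k)$ be an orthonormal eigenbasis of $H_t$ with eigenvalues $\lambda_k$. Then
\[
\max_k\big|\langle e_k,\cG e_k\rangle-Q(\lambda_k)\big|\prec\frac1{\eta\,\Im m\,\sqrt{N\eta}},
\qquad\text{where}\quad Q(x)=\frac1{qx-z-(1-q^2)m}.
\]
\end{lemma}

\begin{proof}
Put $\tau=1-q^2$. Then $H_s=qH_t+\sqrt\tau\,W$, where $W$ is a GUE matrix independent of $H_t$. This remains true of $W$ written in the basis $(e_k)$, in which we now work. Let $\cG^{(k)}$ be the resolvent of $H_s$ with its $k$th row and column deleted, and let $w$ be the $k$th column of $W$ without its diagonal entry. The Schur complement formula reads
\[
\frac1{\cG_{kk}}-\frac1{Q(\lambda_k)}=\sqrt\tau\,W_{kk}-\tau\big(w^*\cG^{(k)}w-m\big).
\]
Interlacing gives $|\Tr\cG^{(k)}-\Tr\cG|\le\pi/\eta$, so \eqref{eq:locallaw} also holds for $\cG^{(k)}$. The Gaussian vector $w$ is independent of $\cG^{(k)}$. Diagonalizing $\cG^{(k)}$ and applying Bernstein's inequality,
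\[
w^*\cG^{(k)}w-\frac1N\Tr\cG^{(k)}\prec\frac1N\|\cG^{(k)}\|_\HS=\Big(\frac{\Im\Tr\cG^{(k)}}{N^2\eta}\Big)^{1/2}\prec\frac1{\sqrt{N\eta}}.
\]
Therefore
\[
\frac1{\cG_{kk}}-\frac1{Q(\lambda_k)}\prec\sqrt{\frac\tau N}+\frac\tau{\sqrt{N\eta}}\lesssim\frac{\eta+\tau}{\sqrt{N\eta}}.
\]
Multiply by $\cG_{kk}Q(\lambda_k)$, and use $|\cG_{kk}|\le1/\eta$ and $|Q|^{-1}\ge\eta+\tau\Im m\ge(\eta+\tau)\Im m$.
\end{proof}

\section{The multi-time loop equation}\label{sec:loop}

Call $g$ \emph{regular} if it is a linear combination of bumps with widths in $[\epsilon,1]$ whose coefficients have absolute sum $O(\log^2N)$. Here the constant in the definition of a bump may be any fixed number. Call a real $C^2$ function $\phi$ \emph{local at $E$}, where $|E|\le2-\Upsilon+O(\epsilon)$, if it is supported within $O(\epsilon)$ of $E$ and
\[
|\phi^{(k)}(x)|\lesssim(|x-E|+\Delta)^{-k},\qquad k=1,2.
\]
For such functions,
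\begin{equation}\label{eq:norms}
\|g'\|_1\prec1,\quad\|g''\|_1\prec\frac1\epsilon,\qquad\|\phi'\|_1+\|(x-E)\phi''\|_1\prec1,\quad\|\phi''\|_1\lesssim\frac1\Delta .
\end{equation}
We will use two continuity bounds for the covariance:
\begin{align}
\cC_t(f,\psi)&\prec\|\psi'\|_1&&\text{if $f$ is regular or local},\label{eq:C1}\\
\cC_t(\psi,g)&\prec\|\psi\|_1/\epsilon&&\text{if $g$ is regular and $\psi$ is supported in $|x|\le2-\Upsilon/2$}.\label{eq:C2}
\end{align}
The first follows from $k|\hat\psi_k|\lesssim\|\psi'\|_1$ and $|\hat f_k|\prec\min(k^{-1},\Delta^{-1}k^{-2})$. For the second, $|\hat\psi_k|\lesssim\|\psi\|_1$, and for a bump $g$ of width $\ell$ Cauchy--Schwarz and Parseval give
\[
\sum_kk|\hat g_k|\le\Big(\sum_k\frac1{1+k^2\ell^2}\Big)^{1/2}\Big(\sum_k(k^2+k^4\ell^2)\hat g_k^2\Big)^{1/2}\lesssim\frac1\ell .
\]

Everything in this section is stated for the OU process and holds equally for the CUE. In that case there is one time, the centers of bumps and local functions are unrestricted, and $N,\rho,\cC$ are replaced by $n,\frac1{2\pi},\cC^\T$. All sums of linear statistics have boundedly many terms.

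\subsection{The loop equation with its error term}

\begin{lemma}\label{lem:loop}
Let $R=\sum_iS_{s_i}(g_i)$ with $g_i$ regular. There are deterministic real functions $v_t$, $t\in\R$, depending only on $R$, with
\[
\|v_t\|_\infty\prec\delta^{-2},\qquad\|v_t'\|_\infty\prec\delta^{-3}/\epsilon,
\]
such that for every $F=\sum_pS_{t_p}(f_p)$ with each $f_p$ regular or local,
\[
\Ex_FR=\cC(F,R)+\frac1N\sum_p\Ex_FS_{t_p}(f_p'v_{t_p})+O_\prec(\delta).
\]
\end{lemma}

\begin{proof}
By linearity we may assume that $R=S_s(g)$, with $g$ a bump of width $\ell\in[\epsilon,1]$ and center $A$. Put $\eta=\delta\ell$, so that $N\eta\ge\delta^{-10}$. Corollary \ref{cor:bias} applies to $F$, and we use it whenever we take expectations of $\prec$ bounds.

\smallskip\noindent\emph{Step 1: reduction to resolvents.} Let $\tilde g$ be the convolution of $g$ with the Poisson kernel $\eta/(\pi(y^2+\eta^2))$. Then
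\[
\|(g-\tilde g)'\|_1\lesssim\int\frac{\eta}{y^2+\eta^2}\min\Big(\frac{|y|}\ell,1\Big)\D y\prec\delta .
\]
By \eqref{eq:ibp} and \eqref{eq:C1}, we may replace $g$ by $\tilde g$ in both $\Ex_FR$ and $\cC(F,R)$. Up to an additive constant, $\tilde g=\frac1\pi\Im\int g(y)r_y\,\D y$, where
\[
r_y(x)=\frac1{x-y-i\eta}\quad\text{on the line},\qquad r_y(\theta)=i\sum_{k\ge1}e^{k(i\theta-iy-\eta)}\quad\text{on the circle}.
\]
For $y$ in the support of $g$, we will find functions $V_{t,y}$, independent of $F$, such that
\begin{gather}
\Ex_FS_s(r_y)=\frac1N\sum_p\Ex_F\Tr(f_p'V_{t_p,y})(H_{t_p})+O_\prec\Big(\frac{\delta^2}\eta\Big),\label{eq:goal1}\\
\int f'V_{t,y}\,\rho=\cC_{t-s}(f,r_y),\qquad\|V_{t,y}\|_\infty\lesssim\frac1{\delta\eta},\qquad\|V_{t,y}'\|_\infty\lesssim\frac1{\delta\eta^2},\label{eq:goal2}
\end{gather}
for all regular or local $f$. Since $\|g\|_1\lesssim\eta/\delta$, the lemma then follows with $v_t=\frac1\pi\Im\int g(y)V_{t,y}\,\D y$.

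\smallskip\noindent\emph{Step 2: the OU process.} Let $z=y+i\eta$, $\cG=(H_s-z)^{-1}$ and $\sigma=S_s(r_y)=\Tr\cG-Nm$. Restricting the integral for $\Im m$ to $|x-A|\le\Upsilon\ell/2$ shows that
\[
|z+2m|\ge\Im m\gtrsim\eta/\ell=\delta .
\]
Put $q_p=e^{-|t_p-s|/2}$. Gaussian integration by parts in the entries of $H_s$ gives
\[
N+z\,\Ex_F\Tr\cG=\Ex_F\Tr H_s\cG=-\frac1N\Ex_F(\Tr\cG)^2+\frac1N\sum_pq_p\,\Ex_F\Tr\big[\cG f_p'(H_{t_p})\big].
\]
Since $m^2+zm+1=0$, this is
\begin{equation}\label{eq:SD}
(z+2m)\,\Ex_F\sigma=-\frac1N\Ex_F\sigma^2+\frac1N\sum_pq_p\,\Ex_F\Tr\big[\cG f_p'(H_{t_p})\big].
\end{equation}
By \eqref{eq:locallaw}, $\sigma^2/N\prec\delta^{10}/\eta$. Evaluate the $p$th trace in an eigenbasis of $H_{t_p}$. Lemma \ref{lem:schur} replaces each diagonal entry of $\cG$ by $Q(\lambda_k)$ with error $O_\prec(\delta^4/\eta)$. By \eqref{eq:ibp} and \eqref{eq:norms},
\[
\frac1N\sum_k|f_p'(\lambda_k(t_p))|\prec\|f_p'\|_1+\frac1N\|f_p''\|_1\prec\frac1\delta .
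\]
Dividing \eqref{eq:SD} by $z+2m$, we obtain \eqref{eq:goal1} with $V_{t,y}=qQ/(z+2m)$, where $q$ and $Q$ are as in Lemma \ref{lem:schur}. The bounds in \eqref{eq:goal2} follow from $|Q|\le1/\eta$ and $|Q'|\le1/\eta^2$.

For the identity in \eqref{eq:goal2}, put $\zeta=-m$, so that $z=\zeta+1/\zeta$ and $(\hat r_y)_k=-2\zeta^{k+1}/(1-\zeta^2)$. Then
\[
V_{t,y}(2\cos\theta)=-\frac\zeta{1-\zeta^2}\cdot\frac{q\zeta}{1-2q\zeta\cos\theta+q^2\zeta^2}=\frac12\sum_{k\ge1}q^k(\hat r_y)_k\frac{\sin k\theta}{\sin\theta}.
\]
Integration by parts in $\theta$ shows that the integral of $\sin k\theta/\sin\theta$ against $f'(x)\rho(x)\,\D x$ is $k\hat f_k/2$. The identity follows.

\smallskip\noindent\emph{Step 3: the CUE.} Here $F=S(f)$. Write $r=r_y$ and $\sigma=S(r)=\sum_kr(\theta_k)$. Integration by parts against the eigenangle density, along the vector field $\sum_kr(\theta_k)\partial_{\theta_k}$, gives
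\[
\Ex^n_F\Big[\sum_k(rf')(\theta_k)+\frac12\sum_{k,l}\big(r(\theta_k)-r(\theta_l)\big)\cot\frac{\theta_k-\theta_l}2\Big]=0,
\]
with the diagonal terms defined by continuity. Summing the geometric series for $r$, one checks that
\[
\big(r(\theta)-r(\theta')\big)\cot\frac{\theta-\theta'}2=i\,r(\theta)+i\,r(\theta')+2r(\theta)r(\theta').
\]
Hence
\[
\Ex^n_F\sigma=\frac in\,\Ex^n_F\sum_k(rf')(\theta_k)+\frac in\,\Ex_F^n\sigma^2 .
\]
By \eqref{eq:ibp}, $\sigma\prec1/\eta$, so \eqref{eq:goal1} holds with $V=ir$. The bounds in \eqref{eq:goal2} are clear, and $\int f'V\frac{\D\theta}{2\pi}=\sum_{k\ge1}k\,r[k]f[-k]=\cC^\T(f,r)$.
\end{proof}

\subsection{Removing the regular part}

If $f_p=\phi$ is local at $E$, the error term in Lemma \ref{lem:loop} is essentially $N^{-1}v(E)\,\Ex_FS(\phi')$. Rigidity does not show that this is small. However, $\Ex_FS(\phi')$ is the derivative of $\log\Ex e^F$ under a translation of $\phi$, so translating $\phi$ by $v(E)/N$ absorbs the term.

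\begin{prop}\label{prop:cut}
Let $\Lambda=\sum_jS_{t_j}(\phi_j)$ with $\phi_j$ local at $E_j$, and let $R=\sum_iS_{s_i}(g_i)$ with $g_i$ regular. There are numbers $|y_j|\le\epsilon$ such that
\[
\log\Ex e^{\Lambda+R}=\log\Ex\exp\sum_jS_{t_j}\big(\phi_j(\cdot+y_j)\big)+\cQ(\Lambda,R)+O_\prec(\delta),
\]
where $\cQ(\Lambda,R)=\cC(\Lambda,R)+\frac12\cC(R,R)$.
\end{prop}

\begin{proof}
Take $v_t$ from Lemma \ref{lem:loop} and put $y_j=v_{t_j}(E_j)/N$. Then $y_j\prec\delta^{-2}/N=\delta^9\epsilon$. For $0\le\xi\le1$ let
\[
\phi_{j,\xi}=\phi_j\big(\cdot+(1-\xi)y_j\big),\qquad F_\xi=\sum_jS_{t_j}(\phi_{j,\xi})+\xi R .
\]
The function $\phi_{j,\xi}$ is local at $E_j-(1-\xi)y_j$. By Lemma \ref{lem:loop} and the choice of $y_j$,
\begin{align*}
\frac{\D}{\D\xi}\log\Ex e^{F_\xi}&=\Ex_{F_\xi}\Big[R-\sum_jy_jS_{t_j}(\phi_{j,\xi}')\Big]\\
&=\cC(F_\xi,R)+\frac1N\Ex_{F_\xi}\Big[\xi\sum_iS_{s_i}(g_i'v_{s_i})+\sum_jS_{t_j}\big(\phi_{j,\xi}'\cdot(v_{t_j}-v_{t_j}(E_j))\big)\Big]+O_\prec(\delta).
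\end{align*}
By \eqref{eq:norms}, we have $\|(g_i'v_{s_i})'\|_1\prec\delta^{-3}/\epsilon$ and
\[
\Big\|\big(\phi_{j,\xi}'\cdot(v_{t_j}-v_{t_j}(E_j))\big)'\Big\|_1\le\|v_{t_j}'\|_\infty\int\big(|\phi_{j,\xi}'|+|x-E_j||\phi_{j,\xi}''|\big)\D x\prec\frac{\delta^{-3}}\epsilon\Big(1+\frac{|y_j|}\Delta\Big)\prec\frac{\delta^{-6}}\epsilon .
\]
So \eqref{eq:ibp} and Corollary \ref{cor:bias} bound the term with the factor $1/N$ by $O_\prec(\delta^{-6}/M)=O_\prec(\delta^5)$.

Finally, $\|\phi_{j,\xi}-\phi_j\|_1\le|y_j|\|\phi_j'\|_1\prec\delta^9\epsilon$, so \eqref{eq:C2} gives
\[
\cC(F_\xi,R)=\cC(\Lambda,R)+\xi\,\cC(R,R)+O_\prec(\delta^9).
\]
Integrating over $\xi\in[0,1]$ completes the proof.
\end{proof}

For the CUE with one local function, the translation has no effect, by rotation invariance. We write $\cQ^\T(\Phi,\Gamma)=\cC^\T(\Phi,\Gamma)+\frac12\cC^\T(\Gamma,\Gamma)$, and similarly $\cQ(\phi,g)=\cC_0(\phi,g)+\frac12\cC_0(g,g)$ for two functions at one time.

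\section{Proof of the main theorem}\label{sec:proof}

We omit the index $j$ when discussing a single singularity.

\subsection{Localization and smoothing}

The circular singularity is
\[
\Theta(\theta)=\gamma\log|1-e^{i\theta}|+\beta\arg(1-e^{i\theta}),\qquad\Theta[0]=0,\quad\Theta[k]=-\frac{\gamma-i\beta}{2k}\quad(k\ge1).
\]
We have $|2\cos\theta-2\cos\alpha|=|1-e^{i(\alpha-\theta)}||1-e^{i(\alpha+\theta)}|$, and $\arg(1-e^{i\theta})=(\theta-\pi\sgn\theta)/2$ for $0<|\theta|<2\pi$. Hence
\begin{equation}\label{eq:double}
u(x)=\sT\Theta(x)+\beta x/2+\text{const}\qquad\text{on }(-2,2)\setminus\{E\}.
\end{equation}
Split $\Theta=\Phi+\Gamma$ and $u=\phi+g$, where
\[
\Phi=\chi_\epsilon\cdot(\Theta-\gamma\log\epsilon),\qquad\phi=\sT\Phi .
\]
The functions $\Gamma$ and $g$ are smooth. On $\T$ and on $[-6,6]$ respectively, they are $O(\log N)$, and for $k=1,2$ their $k$th derivatives are $O((|\theta|+\epsilon)^{-k})$ and $O((|x-E|+\epsilon)^{-k})$. A dyadic partition of unity around the singularity shows that $\Gamma$ and $\chi_3g$ are regular.

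For $\iota\in\{0,1\}$, define the smoothings
\[
\Phi^\iota=\Phi+\chi_\Delta\cdot(\gamma\log\Delta+3C-\Theta)+\iota\chi_{2\Delta},\qquad\Theta^\iota=\Phi^\iota+\Gamma .
\]
Then $\Phi^\iota$ is smooth and local at $0$, and $\sT\Phi^\iota$ is local at $E$. Since $\Theta\le\gamma\log\Delta+3C$ on $[-2\Delta,2\Delta]$, we have
\begin{equation}\label{eq:smooth}
\Phi\le\Phi^0\le\Phi^1,\qquad\|\Phi^\iota-\Phi\|_1\lesssim\Delta,\qquad M^{-2C}\le(\Delta/\epsilon)^\gamma\lesssim e^{\Phi^\iota}\lesssim1 .
\end{equation}
Let $X$ be the exponent in Theorem \ref{thm:main}, and put
\[
\Lambda=\sum_jS_{t_j}(\phi_j),\qquad\Lambda^\iota=\sum_jS_{t_j}(\sT_j\Phi_j^\iota),\qquad R=\sum_jS_{t_j}(\chi_3g_j)+\sum_iS_{s_i}(f_i).
\]

\begin{lemma}\label{lem:smooth}
\textup{(a)} If a number $\mathcal M$ satisfies $\log\Ex e^{\Lambda^\iota+R}=\mathcal M+O_\prec(\delta)$ for both $\iota=0$ and $\iota=1$, then $\log\Ex e^X=\mathcal M+O_\prec(\delta)$.

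\textup{(b)} For both values of $\iota$, we have $\log\Ex^ne^{S(\Theta^\iota)}=\log\Ex^ne^{S(\Theta)}+O(\delta)$.
\end{lemma}

\begin{proof}
(a) Let $X^\iota=X+\sum_j\Tr\big(\sT_j(\Phi_j^\iota-\Phi_j)\big)(H_{t_j})$. We claim that
\begin{equation}\label{eq:sandwich}
2e^{X^0}-e^{X^1}\le e^X\le e^{X^0}.
\end{equation}
The upper bound is in \eqref{eq:smooth}. If some $H_{t_j}$ has an eigenvalue $2\cos\theta$ with $|\theta-\alpha_j|<2\Delta$, then $X^1\ge X^0+1$ and the left side is negative. Otherwise $X=X^0\le X^1$. This proves \eqref{eq:sandwich}, so it suffices to show that $\log\Ex e^{X^\iota}=\log\Ex e^{\Lambda^\iota+R}+O(\delta)$.

Since $N\Delta=\delta$, we have
\[
X^\iota=\Lambda^\iota+R+R_\infty+O(\delta),\qquad R_\infty=\sum_j\Tr\big((1-\chi_3)g_j\big)(H_{t_j}).
\]
The functions $(1-\chi_3)g_j$ are $O(1)$-Lipschitz and vanish on $[-3,3]$. Each term of $R_\infty$ is therefore an $O(1)$-Lipschitz function of the standard Gaussian vector $\sqrt NH_{t_j}$. It vanishes unless $\|H_{t_j}\|>3$, an event of probability $O(e^{-cN})$. Gaussian concentration \cite[Section 2.3]{AGZ} gives $\Ex e^{4|R_\infty|}=O(1)$, so $\|e^{R_\infty}-1\|_{L^2}\lesssim e^{-cN/4}$. By Corollary \ref{cor:bias} and Cauchy--Schwarz, $\Ex_{\Lambda^\iota+R}\,e^{R_\infty}=1+O(e^{-cN/5})$.

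(b) The centerings differ by $O(\delta)$. Without them, by Heine's formula, the two expectations are $\det A$ and $\det(A-B)$. Here $A$ and $B$ are the $n\times n$ Toeplitz matrices with symbols $e^{\Theta^\iota}$ and $e^{\Theta^\iota}-e^\Theta$. The first symbol is $\gtrsim\Delta^\gamma$. The second is nonnegative, of size $O(\Delta^\gamma)$, and supported in $[-4\Delta,4\Delta]$. So $A^{-1/2}BA^{-1/2}$ is positive semidefinite with trace $O(N\Delta)$, and $\det(A-B)/\det A=1+O(\delta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Apply Proposition \ref{prop:cut} to the OU process, then Proposition \ref{prop:dec}, then Proposition \ref{prop:cut} to each CUE. This gives
\begin{align*}
\log\Ex e^{\Lambda^\iota+R}&=\sum_j\log\Ex^{n_j}e^{S(\Phi_j^\iota)}+\cQ(\Lambda^\iota,R)+O_\prec(\delta)\\
&=\sum_j\Big(\log\Ex^{n_j}e^{S(\Theta_j^\iota)}-\cQ^\T(\Phi_j^\iota,\Gamma_j)\Big)+\cQ(\Lambda^\iota,R)+O_\prec(\delta).
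\end{align*}
We may erase $\iota$ from the last line, by Lemma \ref{lem:smooth}(b), \eqref{eq:C2} and \eqref{eq:smooth}. Lemma \ref{lem:smooth}(a) then shows that the resulting expression equals $\log\Ex e^X$. Expanding $\cQ(\Lambda,R)$ by bilinearity, with $u_j=\phi_j+g_j$, we obtain
\begin{equation}\label{eq:almost}
\log\Ex e^X=\frac12\cC^\circ-\frac12\sum_{j\ne l}\cC_{t_j-t_l}(\phi_j,\phi_l)+\sum_j\Big(\log\Ex^{n_j}e^{S(\Theta_j)}+\cQ(\phi_j,g_j)-\cQ^\T(\Phi_j,\Gamma_j)\Big)+O_\prec(\delta).
\end{equation}
It remains to evaluate the two sums. For $t\ne0$ and $q=e^{-|t|/2}$,
\begin{equation}\label{eq:abel}
\Big|\sum_{k\ge1}kq^ke^{ik\theta}\Big|=\frac q{|1-qe^{i\theta}|^2}\lesssim\big(|t|+\operatorname{dist}(\theta,2\pi\Z)\big)^{-2}.
\end{equation}
Since $\|\Phi_j\|_1\lesssim\epsilon$, this gives $\cC_{t_j-t_l}(\phi_j,\phi_l)=O(\epsilon^2/d^2)$ for $j\ne l$. Equal times are covered by letting $t\to0$. So the first sum in \eqref{eq:almost} is negligible.

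Now fix one singularity. For real $\Psi$ we have $\widehat{(\sT\Psi)}_k=4\Re(\Psi[k]e^{ik\alpha})$, and therefore
\[
\cC_t(\sT\Psi,\sT\Psi)=\sum_{k\in\Z}|k|q^{|k|}|\Psi[k]|^2+2\Re\sum_{k\ge1}kq^k\Psi[k]^2e^{2ik\alpha}.
\]
For $\Psi=\Phi$ the last series is $O(\epsilon^2)$ by \eqref{eq:abel}, because $2\alpha$ is bounded away from $2\pi\Z$. For $\Psi=\Theta$ it equals $-\frac14(\gamma-i\beta)^2\log(1-qe^{2i\alpha})$. Take half the difference of these two identities and let $t\to0$. Since $\log(1-e^{2i\alpha})=\frac12\log(4-E^2)+i(\alpha-\frac\pi2)$, we get
\begin{equation}\label{eq:c1}
\cQ(\phi,\sT\Gamma)-\cQ^\T(\Phi,\Gamma)=\frac{\beta^2-\gamma^2}8\log(4-E^2)+\frac{\beta\gamma}4(\pi-2\alpha)+O(\epsilon^2).
\end{equation}
By \eqref{eq:double}, $g=\sT\Gamma+\beta x/2+\text{const}$ on $[-2,2]$. The linear term has the single coefficient $\beta$, at $k=1$, and $\widehat{(\sT\Theta)}_1=-\gamma E-\beta\sqrt{4-E^2}$. Hence
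\begin{equation}\label{eq:c2}
\cQ(\phi,g)-\cQ(\phi,\sT\Gamma)=-\frac\beta4\Big(\gamma E+\beta\sqrt{4-E^2}\Big)+\frac{\beta^2}8 .
\end{equation}
Finally, the formula of Keating and Snaith \cite{KS} and the asymptotics of the Barnes function give, uniformly for $\gamma\in[0,C]$ and $|\beta|\le C$,
\begin{equation}\label{eq:c3}
\Ex^ne^{S(\Theta)}=\frac{G(1+n)\,G(1+n+\gamma)}{|G(1+n+\frac{\gamma+i\beta}2)|^2}\cdot\frac{|G(1+\frac{\gamma+i\beta}2)|^2}{G(1+\gamma)}
=n^{\frac{\gamma^2+\beta^2}4}\,\frac{|G(1+\frac{\gamma+i\beta}2)|^2}{G(1+\gamma)}\,\big(1+O(n^{-1})\big).
\end{equation}
Here $n=N(4-E^2)+O(1)$ and $\alpha=\arccos\frac E2$. The sum of \eqref{eq:c1}, \eqref{eq:c2} and the logarithm of \eqref{eq:c3} is $\mathcal W_N(\gamma,\beta,E)+O(\delta)$. Inserting this into \eqref{eq:almost} proves the theorem.\qed

\end{document}
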